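\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\qr}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bPhi}{\overline{\Phi}}

\title{A short proof of the self-normalized Cram\'er type moderate
deviation theorem for the maximum of sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_k$ be the partial sums of independent centered random variables
$X_i$, and let $V_n^2=\sum_{i=1}^nX_i^2$. Liu, Shao and Wang proved that
$\pr(\max_{1\le k\le n}S_k\ge xV_n)/(1-\Phi(x))\to2$ uniformly in the
moderate deviation range, under moments of order $2+r$, $0<r\le1$. We give
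a short proof in which the only result quoted is the Berry--Esseen
inequality. The proof also yields an error bound, and shows that two of the
original restrictions for non-identically distributed summands are
unnecessary.
\end{abstract}

\section{Introduction and main results}

Consider independent random variables $X_1,X_2,\ldots$ with $\E X_i=0$ and
$0<\E X_i^2<\infty$, and write
\[
S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad
B_n^2=\sum_{i=1}^n\E X_i^2 .
\]
Let $\bPhi=1-\Phi$ be the standard normal tail. Dividing $S_n$ by $V_n$
instead of $B_n$ allows one to approximate small tail probabilities without
exponential moments. For identically distributed summands with
$\E|X_1|^3<\infty$, Shao \cite{Shao99} showed that
$\pr(S_n\ge xV_n)/\bPhi(x)\to1$ uniformly in $0\le x\le o(n^{1/6})$. Jing,
Shao and Wang \cite{JSW03} obtained error bounds for general independent
summands.

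For the maximum of the partial sums, the reflection principle suggests that
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\pr(\max_{1\le k\le n}S_k\ge xV_n)}{\bPhi(x)}=2 .
\end{equation}
With $B_n$ in place of $V_n$, and under exponential moment assumptions,
results of this kind are due to Aleshkyavichene \cite{Ale79}. Hu, Shao and
Wang \cite{HSW09} proved (\ref{limit}) for identically distributed summands
with four moments. Liu, Shao and Wang \cite{LSW13} reached the optimal moment
condition. To state their result, let $0<r\le1$ and put
\[
L_{n,r}=\sum_{i=1}^n\E|X_i|^{2+r},\qquad d_{n,r}=B_n/L_{n,r}^{1/(2+r)} .
\]
Their Theorem 2 gives (\ref{limit}) uniformly in
$0\le x\le\min\{B_n,o(d_{n,r})\}$, provided that $d_{n,r}\to\infty$ and, for
some $\delta,\tau>0$,
\begin{equation}\label{extra}
\max_{1\le k\le n}
\frac{\sum_{j=k}^n\E|X_j|^{2+r}}{\sum_{j=k}^n\E X_j^2}
\le\frac{\tau L_{n,r}^{r/(2+r)}}{d_{n,r}^{\delta}} .
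\end{equation}
Their proof removes large summands by an iteration. It then uses two
decompositions of the time axis into blocks to control the part of $V_n$ that
is observed after the level has been crossed. Recently S.-H.~Liu, Shao, Shi
and Xu \cite{LSSX26} found the sharp error term in (\ref{limit}) for
identically distributed summands. They compare the maximum with $|S_n|$ by
means of Lindley's recursion, smoothing and Fourier estimates.

The aim of this note is a short proof of the following statement. It contains
Theorems 1 and 2 of \cite{LSW13}, and it needs neither (\ref{extra}) nor the
restriction $x\le B_n$.

\begin{theorem}\label{th1}
Let $0<r\le1$. If $d_{n,r}\to\infty$, then (\ref{limit}) holds uniformly in
$0\le x\le o(d_{n,r})$. In particular, if $\sup_k\E|X_k|^{2+r}<\infty$ and
$\inf_k\E X_k^2>0$, then it holds uniformly in
$0\le x\le o(n^{r/(4+2r)})$.
\end{theorem}

We derive Theorem~\ref{th1} from an inequality that needs only finite
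variances. For $x\ge0$, put $z=\max\{x,1\}$ and
\[
\Delta_{n,x}=\sum_{i=1}^n
\E\min\bigl\{|zX_i/B_n|^2,\ |zX_i/B_n|^3\bigr\}.
\]

\begin{theorem}\label{th2}
There are absolute constants $A,c>0$ such that, for all $n\ge1$ and $x\ge0$
with $\Delta_{n,x}\le c$,
\begin{equation}\label{main}
\biggl|\frac{\pr(\max_{1\le k\le n}S_k\ge xV_n)}{\bPhi(x)}-2\biggr|
\le A\,\Delta_{n,x}^{1/4}.
\end{equation}
\end{theorem}

\begin{remark}
Proposition 1 of \cite{LSW13} bounds the left side of (\ref{main}) by a
multiple of $x^{-\min\{1/4,\delta/20\}}+\Delta_{n,x}^{1/9}$, for $x\ge2$ and
under further conditions. We do not claim that the exponent $1/4$ is best
possible. For identically distributed summands with $2+r$ moments,
\cite{LSSX26} obtains the exponent $1$.
\end{remark}

\begin{remark}
Several ingredients are taken from earlier work. Truncation at $\ve B_n/x$,
and L\'evy's reflection argument with medians located by a Berry--Esseen
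bound, are both used in \cite{LSW13}. Inequality (\ref{CS}) below extends to
many large summands the inequality by which \cite[p.~2181]{JSW03} removes
one. Estimate (\ref{cramer}) is classical, and we prove it by Cram\'er's
conjugate method \cite{Cra38}. Changes of measure that involve $V_n^2$ are
also familiar; see \cite{HSW09,JSW03}. The simplification comes from
Proposition~\ref{p2}. We collect all the effects of truncation and
self-normalization in one random variable, and control it by applying the
estimate for an ordinary maximum a second time, under another product
measure. This replaces both the iteration and the blocking.
\end{remark}

Section~\ref{s2} deduces the theorems from two propositions, which are proved
in Sections~\ref{s3} and~\ref{s4}. The letter $A$ stands for an absolute
constant that may change from line to line, and the constants implied by
$O(\cdot)$ are absolute too. We fix a sufficiently small absolute constant
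$\ve_0\in(0,1/15]$.

\section{Proofs of theorems}\label{s2}

\begin{proof}[Proof of Theorem~\ref{th1}]
Since $\min\{y^2,|y|^3\}\le|y|^{2+r}$, we have
$\Delta_{n,x}\le(\max\{x,1\}/d_{n,r})^{2+r}$. This tends to zero uniformly in
$0\le x\le o(d_{n,r})$, so Theorem~\ref{th2} gives the first assertion. Under
the hypotheses of the second, $d_{n,r}$ is at least a positive multiple of
$n^{1/2-1/(2+r)}=n^{r/(4+2r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Take $c=\ve_0^4$ and $\ve=\Delta_{n,x}^{1/4}\in(0,\ve_0]$. Rescale and
truncate by setting
\[
Y_i=zX_i/B_n,\qquad I_i=I\{|Y_i|>\ve\},\qquad \xi_i=Y_i(1-I_i).
\]
Then $\E Y_i=0$, $\sum_i\E Y_i^2=z^2$ and
$\sum_i\E\min\{Y_i^2,|Y_i|^3\}=\ve^4$. For $|y|>\ve$ we have
$\min\{y^2,|y|^3\}\ge\ve y^2\ge\ve^2|y|\ge\ve^3$. Hence
\begin{equation}\label{mom}
\sum_i\E I_i\le\ve,\qquad
\sum_i|\E\xi_i|\le\ve^2,\qquad
\Bigl|\sum_i\E\xi_i^2-z^2\Bigr|\le\ve^3,\qquad
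\sum_i\E|\xi_i|^3\le\ve^4 .
\end{equation}
Put $T_0=0$ and
\begin{equation}\label{defM}
T_k=\sum_{i=1}^k\xi_i,\qquad M=\max_{0\le k\le n}T_k,\qquad
q(a)=z^{-1}e^{z^2/2-a}\quad(a\in\mathbb R).
\end{equation}
Because $a^2/(2z^2)\ge a-z^2/2$, the function $q$ dominates the $N(0,z^2)$
density. Therefore, for all real $a$ and $|h|\le1$,
\begin{equation}\label{gauss}
\bPhi(a/z)\le q(a),\qquad
\bigl|\bPhi((a+h)/z)-\bPhi(a/z)\bigr|\le e|h|\,q(a).
\end{equation}

The first proposition concerns an arbitrary sequence of small summands and
involves no self-normalization. By (\ref{mom}), it applies to the $\xi_i$
just defined.

\begin{proposition}\label{p1}
Let $z\ge1$ and $0<\ve\le\ve_0$. Let $\xi_1,\ldots,\xi_n$ be any independent
random variables such that
\begin{equation}\label{H}
|\xi_i|\le\ve,\qquad
\sum_i|\E\xi_i|\le\ve,\qquad
\Bigl|\sum_i\E\xi_i^2-z^2\Bigr|\le\ve,\qquad
\sum_i\E|\xi_i|^3\le8\ve^4 ,
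\end{equation}
and define $M$ and $q$ by (\ref{defM}). Then
\begin{align}
\pr(M\ge a)&=2\bPhi(a/z)+O(\ve)\,q(a)&&\text{for all }a\ge0,\label{sharp}\\
\pr(M\ge a)&\le Aq(a)&&\text{for all real }a.\label{rough}
\end{align}
\end{proposition}

If no summand were truncated and $\sum_i\xi_i^2$ were equal to $z^2$, the
event in (\ref{main}) would say that the walk $T_k$ reaches the fixed level
$xz$. We measure the departure from this situation by
\[
D=N+\frac{|U-z^2|}{\ve},\qquad\text{where}\quad
N=\sum_{i=1}^nI_i,\quad U=\sum_{i=1}^n\xi_i^2 .
\]
The second proposition says that the bound (\ref{rough}) survives the
insertion of an exponential weight in $D$.

\begin{proposition}\label{p2}
For all real $a$, we have $\E\bigl[\ve^{-D}I\{M\ge a\}\bigr]\le Aq(a)$.
\end{proposition}

Granting the propositions, consider the events
\[
\mathcal E=\Bigl\{\max_{1\le k\le n}S_k\ge xV_n\Bigr\}
=\Bigl\{\max_{1\le k\le n}\sum_{i=1}^kY_i\ge x\sqrt{U+U'}\Bigr\},
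\qquad
\mathcal F=\{D\ge1,\ M\ge z^2-D\},
\]
where $U'=\sum_iY_i^2I_i$. We claim that, outside $\mathcal F$,
\begin{equation}\label{sandwich}
M\ge xz+\ve\quad\Longrightarrow\quad\mathcal E\text{ occurs}
\quad\Longrightarrow\quad M\ge xz-\ve .
\end{equation}
Suppose first that $D<1$. Then $N=0$, so $Y_i=\xi_i$ for every $i$ and
$U'=0$. Moreover $|x\sqrt U-xz|\le(x/z)|U-z^2|\le\ve$. This gives
(\ref{sandwich}), since a positive value of $M$ is attained at some $k\ge1$.

Suppose next that $D\ge1$. Outside $\mathcal F$ we have $0\le M<z^2-D$. This
forces $z>1$, that is, $z=x$. As $D\ge N$ and $D\ge x^2-U$, it also gives
$M+N<x^2$ and $M<U$. Two applications of the Cauchy--Schwarz inequality now
show that, for every $k$,
\begin{equation}\label{CS}
\sum_{i=1}^kY_i\le M+\sqrt{NU'}\le\sqrt{(M+N)(M+U')}<x\sqrt{U+U'} .
\end{equation}
Thus neither $\mathcal E$ nor $\{M\ge xz+\ve\}$ occurs, and (\ref{sandwich})
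holds in this case as well.

To bound $\pr(\mathcal F)$, split according to the integer part of $D$ and
apply Proposition~\ref{p2}:
\begin{equation}\label{bad}
\pr(\mathcal F)\le\sum_{j\ge1}\pr(D\ge j,\ M\ge z^2-j-1)
\le Aq(z^2)\sum_{j\ge1}\ve^je^{j+1}\le A\ve\,q(xz).
\end{equation}
The last step uses $xz\le z^2$. By (\ref{sandwich}) and $M\ge0$,
\[
\pr(M\ge xz+\ve)-\pr(\mathcal F)\le\pr(\mathcal E)
\le\pr\bigl(M\ge(xz-\ve)^+\bigr)+\pr(\mathcal F).
\]
By (\ref{gauss}), (\ref{sharp}) and (\ref{bad}), both bounds equal
$2\bPhi(x)+O(\ve)q(xz)$. Finally, $q(xz)\le A\bPhi(x)$. Indeed, for $x\ge1$
this is the usual estimate $x^{-1}e^{-x^2/2}\le2\sqrt{2\pi}\,\bPhi(x)$, and
for $x<1$ we have $q(xz)\le e^{1/2}$ and $\bPhi(x)\ge\bPhi(1)$. This proves
(\ref{main}).
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s3}

We use the Berry--Esseen inequality
\cite[Section~XVI.5, Theorem~2]{Fel71} in the following form. If $R$ is a sum
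of finitely many independent variables $\eta_i$ with finite third moments,
and $s^2=\Var R>0$, then
\begin{equation}\label{BE}
\sup_u\Bigl|\pr(R\le u)-\Phi\Bigl(\frac{u-\E R}{s}\Bigr)\Bigr|
\le\frac{A}{s^3}\sum_i\E|\eta_i|^3 .
\end{equation}
The $\eta_i$ need not be centered, because
$\E|\eta_i-\E\eta_i|^3\le8\E|\eta_i|^3$.

We first treat the terminal sum and show that, for all real $a$,
\begin{equation}\label{cramer}
\pr(T_n\ge a)=\bPhi(a/z)+O(\ve)\,q(a).
\end{equation}

\begin{proof}[Proof of (\ref{cramer})]
Let $v_i=\E\xi_i^2$ and $\rho_i=|\E\xi_i|+\E|\xi_i|^3$. Then
$v_i^2\le\E\xi_i^4\le\rho_i$ and $\sum_i\rho_i=O(\ve)$. Taylor's formula
gives
\[
\E e^{\xi_i}=1+\tfrac12v_i+O(\rho_i),\qquad
\E\xi_ie^{\xi_i}=v_i+O(\rho_i),\qquad
\E\xi_i^2e^{\xi_i}=v_i+O(\rho_i).
\]
Hence $\E e^{T_n}=e^{z^2/2+O(\ve)}$. Under the measure
$d\qr=e^{T_n}\,d\pr/\E e^{T_n}$, the $\xi_i$ are independent, the mean and
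the variance of $\xi_i$ are both $v_i+O(\rho_i)$, and
$\E_{\qr}|\xi_i|^3=O(\rho_i)$. So the mean and the variance of $T_n$ under
$\qr$ are both $z^2+O(\ve)$. Replacing these two parameters by $z^2$ changes
a normal distribution function by $O(\ve/z)$. Thus, if $G$ has law
$N(z^2,z^2)$, then (\ref{BE}) yields
\[
\sup_u|\qr(T_n\le u)-\pr(G\le u)|=O(\ve/z).
\]
The function $g(u)=e^{-u}I\{u\ge a\}$ has total variation $2e^{-a}$, and
completing the square gives $\E g(G)=e^{-z^2/2}\bPhi(a/z)$. Integrating by
parts, we obtain
\[
\pr(T_n\ge a)=\E e^{T_n}\,\E_{\qr}\,g(T_n)
=e^{z^2/2+O(\ve)}\bigl\{e^{-z^2/2}\bPhi(a/z)+O(\ve/z)e^{-a}\bigr\}.
\]
Since $\bPhi(a/z)\le q(a)$, this is (\ref{cramer}).
\end{proof}

\begin{proof}[Proof of (\ref{sharp}) and (\ref{rough})]
For $0\le k\le n$, let $R_k=T_n-T_k$, so that $|\E R_k|\le\ve$. We have
\begin{equation}\label{median}
\pr(R_k\ge3\ve)\le\tfrac12+A\ve,\qquad
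\pr(R_k\le-3\ve)\le\tfrac12+A\ve .
\end{equation}
Indeed, if $\Var R_k\le\ve^2$, then Chebyshev's inequality bounds both
probabilities by $1/4$. Otherwise apply (\ref{BE}) at $u=\E R_k$, where the
error is at most $A\ve^{-3}\cdot8\ve^4$.

Fix $a\ge0$. On $\{M\ge a\}$, let $\nu$ be the first $k\ge0$ with $T_k\ge a$.
Then $a\le T_\nu\le a+\ve$, and the event $\{\nu=k\}$ is independent of
$R_k$. By (\ref{median}),
\begin{align*}
\pr(T_n\ge a-3\ve)&\ge\sum_{k=0}^n\pr(\nu=k,\ R_k>-3\ve)
\ge(\tfrac12-A\ve)\,\pr(M\ge a),\\
\pr(T_n\ge a+4\ve)&\le\sum_{k=0}^n\pr(\nu=k,\ R_k\ge3\ve)
\le(\tfrac12+A\ve)\,\pr(M\ge a).
\end{align*}
By (\ref{cramer}) and (\ref{gauss}), both probabilities on the left equal
$\bPhi(a/z)+O(\ve)q(a)$. Together with $\bPhi(a/z)\le q(a)$, this proves
(\ref{sharp}), and also (\ref{rough}) for $a\ge0$. For $a<0$, we have
$\pr(M\ge a)=\pr(M\ge0)\le Aq(0)\le Aq(a)$.
\end{proof}

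\section{Proof of Proposition \ref{p2}}\label{s4}

Since $\log(1/\ve)\le1/\ve$,
\[
\ve^{-D}\le\ve^{-N}e^{|U-z^2|/\ve^2}\le\sum_{\theta=\pm\ve^{-2}}W_\theta,
\qquad\text{where}\quad W_\theta=\ve^{-N}e^{\theta(U-z^2)} .
\]
Fix either value of $\theta$ and define
$d\pr^*=W_\theta\,d\pr/\E W_\theta$, with expectation $\E^*$. Then
\begin{equation}\label{factor}
\E\bigl[W_\theta I\{M\ge a\}\bigr]=\E W_\theta\cdot\pr^*(M\ge a).
\end{equation}
We show that $\E W_\theta\le e^3$ and that Proposition~\ref{p1} applies under
$\pr^*$.

Write $W_\theta=e^{-\theta z^2}\prod_iw_i$, where
$w_i=\ve^{-I_i}e^{\theta\xi_i^2}$. Each $w_i$ is a function of $X_i$ alone,
so the $\xi_i$ remain independent under $\pr^*$. Because
$|\theta\xi_i^2|\le1$ and $\xi_iI_i=0$, we have $w_i\ge1/e$,
$|\xi_i|w_i\le e|\xi_i|$, and
\begin{equation}\label{w}
w_i\le1+\theta\xi_i^2+\ve^{-4}\xi_i^4+\ve^{-1}I_i,\qquad
|w_i-1|\le2\ve^{-2}\xi_i^2+\ve^{-1}I_i .
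\end{equation}
The first inequality in (\ref{w}), together with $\xi_i^4\le\ve|\xi_i|^3$ and
(\ref{mom}), gives
\[
\log\E W_\theta\le\theta\Bigl(\sum_i\E\xi_i^2-z^2\Bigr)
+\ve^{-3}\sum_i\E|\xi_i|^3+\ve^{-1}\sum_i\E I_i\le\ve+\ve+1\le3 .
\]

Next, $\E^*f(\xi_i)=\E[f(\xi_i)w_i]/\E w_i$ for bounded measurable $f$. We
use the second inequality in (\ref{w}), the bounds $\E\xi_i^2\le\ve^2$ and
$(\E\xi_i^2)^2\le\E\xi_i^4\le\ve\E|\xi_i|^3$, and (\ref{mom}), to obtain
\begin{align*}
\sum_i\E^*|\xi_i|^3&\le e^2\sum_i\E|\xi_i|^3\le8\ve^4,\\
\sum_i|\E^*\xi_i|&\le e\sum_i\bigl(|\E\xi_i|+2\ve^{-2}\E|\xi_i|^3\bigr)
\le3e\ve^2,\\
\sum_i|\E^*\xi_i^2-\E\xi_i^2|
&\le e\sum_i\bigl(\E[\xi_i^2|w_i-1|]+\E\xi_i^2\cdot\E|w_i-1|\bigr)\\
&\le e\sum_i\bigl(4\ve^{-1}\E|\xi_i|^3+\ve\,\E I_i\bigr)\le5e\ve^2 .
\end{align*}
As $\ve\le1/15$, we have $5e\ve^2+\ve^3\le\ve$. These estimates and
(\ref{mom}) therefore show that (\ref{H}) holds under $\pr^*$, with the same
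$z$ and $\ve$. By (\ref{rough}), $\pr^*(M\ge a)\le Aq(a)$ for all real $a$.
Inserting this in (\ref{factor}) and summing over the two values of $\theta$
proves Proposition~\ref{p2}.\qed

\begin{thebibliography}{9}

\bibitem{Ale79}
Aleshkyavichene, A.K. (1979). Probabilities of large deviations for the
maximum of sums of independent random variables, I and II.
\emph{Theory Probab. Appl.} \textbf{24} 16--33 and 322--337.

\bibitem{Cra38}
Cram\'er, H. (1938). Sur un nouveau th\'eor\`eme-limite de la th\'eorie des
probabilit\'es. \emph{Actualit\'es Sci. Indust.} \textbf{736} 5--23.

\bibitem{Fel71}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications, Vol.~II}, 2nd ed. New York: Wiley.

\bibitem{HSW09}
Hu, Z., Shao, Q.-M. and Wang, Q. (2009). Cram\'er type moderate deviations
for the maximum of self-normalized sums. \emph{Electron. J. Probab.}
\textbf{14} 1181--1197.

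\bibitem{JSW03}
Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type
large deviations for independent random variables. \emph{Ann. Probab.}
\textbf{31} 2167--2215.

\bibitem{LSSX26}
Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Sharp Cram\'er-type
moderate deviation bounds for the self-normalized maximum of partial sums.
Preprint, arXiv:2610.21975.

\bibitem{LSW13}
Liu, W., Shao, Q.-M. and Wang, Q. (2013). Self-normalized Cram\'er type
moderate deviations for the maximum of sums. \emph{Bernoulli} \textbf{19}
1006--1027.

\bibitem{Shao99}
Shao, Q.-M. (1999). A Cram\'er type large deviation result for Student's
$t$-statistic. \emph{J. Theoret. Probab.} \textbf{12} 385--398.

\end{thebibliography}
\end{document}
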